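\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\GIET}{\mathrm{GIET}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Optimal distortion in the group of generalized interval exchange transformations and in the group of locally monotone homeomorphisms of a Cantor set}
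\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be the group of generalized interval exchange transformations or the group of locally monotone homeomorphisms of a Cantor set. Guelman and Militon showed that $f\in G$ is distorted exactly when the number of discontinuities of $f^n$ stays bounded. We strengthen this theorem in three ways.
\begin{enumerate}
\item For a distorted element $f$ of infinite order, every length function on $\Z$ of at most exponential growth is equivalent to the wordlength of $f^n$ in some finitely generated subgroup of $G$.
\item We give the optimal bound on the wordlength of an arbitrary sequence of $G$, and deduce the largest possible distortion of every finitely generated subgroup.
\item We characterize the distorted elements in piecewise $C^1$ regularity. The proof also shows that a $C^1$ circle diffeomorphism is distorted in $\Diff^1(\Sone)$ if and only if it has no hyperbolic periodic point.
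\end{enumerate}
\end{abstract}

\section{Introduction}

Let $\GIET$ be the group of piecewise continuous bijections of $[0,1]$, considered up to finite sets. For a Cantor subset $K$ of the circle, let $\Homeo_<(K)$ be the group of its locally monotone homeomorphisms. In both groups the number of discontinuities is subadditive, so it bounds wordlengths from below. Novak \cite{Nov} used this to rule out distorted elements of infinite order among interval exchanges, and Guelman and Liousse \cite{GL} used it for affine interval exchanges. Cornulier \cite{Cor} showed that a distorted piecewise continuous map becomes a homeomorphism after finitely many cuts and gluings.

Recently, Guelman and Militon \cite{GM} proved that there is no other obstruction: an element $f$ of $\GIET$ or of $\Homeo_<(K)$ is distorted if and only if its iterates have a bounded number of discontinuities. Their proof writes $f^{n^2}$ as a word of length $O(n)$. For homeomorphisms of spheres, Calegari and Freedman \cite{CF} had shown that distortion can exceed any given function (see also \cite{LRM}). These results bound wordlengths from above and do not say which growth rates occur.

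In this article, we determine all these rates (Theorem \ref{thm:elements}). The answer is the same as in Olshanskii's theorem on embeddings of abstract groups \cite{Ols}, although here both the element and the ambient group are prescribed. We then extend the criterion of \cite{GM} from cyclic subgroups to all finitely generated subgroups (Theorem \ref{thm:subgroups}). This rests on an optimal estimate for arbitrary sequences (Theorem \ref{thm:sequences}). That estimate reveals a further obstruction, due to the number of ways in which the pieces can be permuted.

Our construction controls derivatives, so it also gives the $C^1$ version of the theorem of \cite{GM} (Theorem \ref{thm:C1}). A $C^1$ circle diffeomorphism with a hyperbolic periodic point is undistorted. The converse is recorded as open by Eynard-Bontemps and Militon \cite{EBM}, who treat the $C^\infty$ case, and by Eynard-Bontemps and Navas \cite{EBN}; see also \cite{Nav}. Cohen \cite{Coh} proved it for a weaker notion of distortion, which uses a metric on the Polish group instead of finite generating sets. We prove it for the usual notion.

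We rely on several classical ideas. Storing maps on disjoint small intervals and recovering them with commutators goes back to Anderson and Fisher, and was applied to distortion in \cite{CF,Avi,LRM,GM}. Spreading a diffeomorphism over many intervals in smaller and smaller factors is in the spirit of the perfectness theorems of Mather and Tsuboi (see \cite{Tsu}). The averaging of measures in Section \ref{s:conjugacy} is that of Deroin, Kleptsyn and Navas \cite{DKN}. The main new tool is Lemma \ref{lem:central}, which reads a product of $m$ different stored maps at a cost linear in $m$.

\section{Statement of the results} \label{s:statements}

Throughout, $G$ denotes either $\GIET$ or $\Homeo_<(K)$. For $g\in G$, let $p(g)\geq 1$ be its number of pieces, that is, the least number of intervals into which the space must be cut for $g$ to be continuous and monotone from each of them onto an interval (see Section \ref{s:prelim}). If $d(g)$ is the number of discontinuities used in \cite{GM}, then $p(g)$ differs by at most $2$ from $d(g)$ in $\GIET$, and from $d(g)/2$ in $\Homeo_<(K)$.

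For a finite set $S$, we denote by $\ell_S$ the wordlength, with $\ell_S=+\infty$ outside $\langle S\rangle$. An element $f$ of a group is \emph{distorted} if $\ell_S(f^n)=o(n)$ for some finite subset $S$ of this group.

\begin{definition}
A \emph{length function} on a group $\Gamma$ is a map $L:\Gamma\to[0,+\infty)$ with $L(1)=0$, $L(\gamma^{-1})=L(\gamma)$ and $L(\gamma\eta)\leq L(\gamma)+L(\eta)$. It is \emph{admissible} if there is $a>0$ such that $\#\{L\leq r\}\leq e^{a(r+1)}$ for every $r\geq0$. We write $L\asymp L'$ if $L\leq C(L'+1)$ and $L'\leq C(L+1)$ for some constant $C$.
\end{definition}

The restriction of $\ell_S$ to a subgroup of $\langle S\rangle$ is always admissible. Hence the following theorem lists all possible behaviours of the powers of an element.

\begin{theorem} \label{thm:elements}
Let $f\in G$ have infinite order.
\begin{enumerate}
\item If $(p(f^n))_n$ is unbounded, then $\ell_S(f^n)\asymp|n|$ for every finite $S\subset G$ with $f\in\langle S\rangle$.
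\item If $(p(f^n))_n$ is bounded, then for every admissible length function $L$ on $\Z$ there is a finite $S\subset G$ such that $\ell_S(f^n)\asymp L(n)$.
\end{enumerate}
\end{theorem}

One can for instance take $L(n)=|n|^\alpha$ with $0<\alpha\leq1$, or $L(n)=\log(1+|n|)$. By counting, no bound $o(\log n)$ can hold for all powers. The second item is a case of a statement about subgroups.

\begin{theorem} \label{thm:bounded}
Let $\Gamma$ be a countable subgroup of $G$ on which $p$ is bounded, and let $L$ be an admissible length function on $\Gamma$. There is a finite $S\subset G$ such that $\ell_S=O(L+1)$ on $\Gamma$. If uncountably many points have trivial stabilizer in $\Gamma$, one can obtain $\ell_S\asymp L$ on $\Gamma$.
\end{theorem}

We do not know whether the last conclusion holds without the hypothesis on stabilizers. The boundedness of $p$ cannot be replaced by the condition $p=O(L+1)$, see Remark \ref{rem:counterexample}. To treat unbounded numbers of pieces, we set, for $n,p,\lambda\geq1$,
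$$\lambda_n=1+\log n,\qquad \Psi(p,\lambda)=\frac{p\log p}{\log(2+p/\lambda)},\qquad \Phi(p,\lambda)=\lambda+\Psi(p,\lambda).$$
Thus $\Phi$ has order $\lambda+p\log p$ when $p\leq\lambda$, and order $p$ when $p\geq\lambda^2$.

\begin{theorem} \label{thm:sequences}
Let $(p_n)_{n\geq1}$ be any sequence of positive integers.
\begin{enumerate}
\item For every sequence $(g_n)$ of $G$ with $p(g_n)\leq p_n$, there is a finite $S\subset G$ such that $\ell_S(g_n)=O(\Phi(p_n,\lambda_n))$.
\item There is a sequence $(g_n)$ of $G$ with $p(g_n)\leq p_n$ and with the following property. For every finite $S\subset G$, there is $c>0$ such that $\ell_S(g_n)\geq c\,\Phi(p_n,\lambda_n)$ for all $n$ outside a set of density zero.
\end{enumerate}
\end{theorem}

Let now $\Gamma$ be a finitely generated subgroup of $G$, with wordlength $|\cdot|$. For $r\geq 1$ and a finite set $S\subset G$ with $\Gamma\subset\langle S\rangle$, put
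$$\delta_S(r)=\max\{|\gamma| : \gamma\in\Gamma,\ \ell_S(\gamma)\leq r\},\qquad \Delta(r)=\sup\{|\gamma| : \gamma\in\Gamma,\ p(\gamma)\leq r\}.$$
So $\delta_S$ is the distortion function of $\Gamma$ in $\langle S\rangle$, while $\Delta$, which may be infinite, only depends on the action of $\Gamma$.

\begin{theorem} \label{thm:subgroups}
\begin{enumerate}
\item For every such $S$, there is $C$ such that $\delta_S(r)\leq\Delta(Cr)$ for all $r\geq1$.
\item For every finite-valued function $F\leq\Delta$ on the positive integers, there are such an $S$ and a constant $C$ with $\delta_S(Cr)\geq F(r)$ for all $r$.
\end{enumerate}
In particular, $\Gamma$ is undistorted in every finitely generated subgroup of $G$ containing it if and only if $|\gamma|=O(p(\gamma))$ on $\Gamma$.
\end{theorem}

We finally turn to the differentiable setting.

\begin{definition}
The group $\GIET^1$ consists of the elements $g\in\GIET$ for which $[0,1]$ can be cut into finitely many intervals on each of which $g$ extends to a $C^1$ diffeomorphism between compact intervals. The least number of such intervals is $p_1(g)$. A \emph{hyperbolic periodic point} of $g$ is a point $x$ such that some power $g^k$, $k\geq1$, fixes one side of $x$ and has a one-sided derivative different from $1$ there.
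\end{definition}

\begin{theorem} \label{thm:C1}
\begin{enumerate}
\item An element $f$ is distorted in $\GIET^1$ if and only if $(p_1(f^n))_n$ is bounded and $f$ has no hyperbolic periodic point.
\item An element $f$ is distorted in $\Diff^1(\Sone)$ if and only if it has no hyperbolic periodic point.
\end{enumerate}
\end{theorem}

The question is also asked in \cite{EBN} for $\Diff^1([0,1])$. Our proof does not cover that group, because of the germs at the endpoints.

Section \ref{s:prelim} gathers preliminaries. Section \ref{s:bounded} contains the main construction and the proof of Theorem \ref{thm:C1}. Theorems \ref{thm:elements} and \ref{thm:bounded} are proved in Section \ref{s:conjugacy}, and Theorems \ref{thm:sequences} and \ref{thm:subgroups} in Section \ref{s:unbounded}.

\section{Preliminaries} \label{s:prelim}

\subsection{A common model for the two groups}

Let $\K$ be $\Q$ or $\R$. A \emph{$\K$-interval} is a nontrivial compact interval with endpoints in $\K$. A \emph{$\K$-map} is a homeomorphism $h:U\to V$ between $\K$-intervals such that $h(U\cap\K)=V\cap\K$. Let $G_\K$ be the group of elements $g\in\GIET$ for which $[0,1]$ can be cut into finitely many $\K$-intervals on which $g$ is given by $\K$-maps. The least number of such intervals is $p(g)$. Of course $G_\R=\GIET$.

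The group $\Homeo_<(K)$ is isomorphic to $G_\Q$. Indeed, open the circle at a gap of $K$ and collapse every other gap to a point. We get a compact interval in which the collapsed gaps form a countable dense set, and we can identify this pair with $([0,1],\Q\cap(0,1))$. Clopen intervals of $K$ then correspond to $\Q$-intervals, and monotone bijections between them to $\Q$-maps.

From now on $G=G_\K$. We identify $[0,1]$, with its endpoints glued, with $\Sone=\R/\Z$. An \emph{arc} is a proper closed interval of $\Sone$ with endpoints in $\K/\Z$. The \emph{flip} of an arc or $\K$-interval $U$ reverses $U$ isometrically and is the identity elsewhere.

The functions $p-1$ and $p_1-1$ are length functions. Recall that any length function is $O(\ell_S)$ on $\langle S\rangle$. We will use the following known facts.

\begin{theorem}[{\cite[Section 2]{Cor}, \cite[Theorem 2.8 and Corollary 3.4]{GM}}] \label{thm:known}
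Let $f\in\GIET$.
\begin{enumerate}
\item Either $(p(f^n))_n$ is bounded or $p(f^n)/n$ has a positive limit. The same holds for $p_1$ if $f\in\GIET^1$.
\item If $(p(f^n))_n$ is bounded, there is a homeomorphism $\phi$ from a cofinite subset of $[0,1]$ onto a cofinite subset of a finite disjoint union of circles such that $\phi f\phi^{-1}$ agrees, outside a finite set, with a homeomorphism $F$ of this union.
\end{enumerate}
\end{theorem}

In the second item, after replacing $f$ by a power, we may assume that $F$ preserves each circle with its orientation, and that on each circle it has either a fixed point or no periodic point. We then say that $F$ is in \emph{normal form}.

\subsection{Bi-Lipschitz maps}

For $g\in G$, let $\|g\|\in[0,+\infty]$ be the least $M$ such that
$$e^{-M}\,\mathrm{Leb}(E)\leq \mathrm{Leb}(g(E))\leq e^M\,\mathrm{Leb}(E)$$
for all Borel sets $E$. It is finite exactly when the branches of $g$ are bi-Lipschitz, and then it is the essential supremum of $|\log|Dg||$. We call it the \emph{norm} of $g$. It is a length function on the group where it is finite.

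\begin{lemma} \label{lem:dense}
Let $A$ and $B$ be countable dense subsets of the interior of a compact interval $J$. There is an increasing homeomorphism $\psi$ of $J$ with $\psi(A)=B$ and $\|\psi\|\leq1$.
\end{lemma}

\begin{proof}
Fix the endpoints of $J$ and run the back-and-forth construction of an increasing bijection $A\to B$. At each step, require the affine interpolation of the finitely many values already chosen to have its slopes in $(1/e,e)$. This is an open condition, so by density the next point can always be added. The resulting bijection extends to the required map.
\end{proof}

\begin{lemma} \label{lem:path}
Let $h\in G$ be a bi-Lipschitz circle homeomorphism supported in an arc $J$.
\begin{enumerate}
\item There is a path $(k_t)_{t\in[0,1]}$ from $\id$ to $h$ of homeomorphisms supported in $J$ such that $\|k_{t'}k_t^{-1}\|\leq2\|h\|\,|t'-t|$. They are $C^1$ diffeomorphisms if $h$ is.
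\item For every $m\geq1$, $h$ is a product of $m$ homeomorphisms in $G$ supported in $J$, with norms at most $2\|h\|/m$ if $\K=\R$, and at most $2\|h\|/m+2$ if $\K=\Q$. If $\K=\R$ and $h$ is a $C^1$ diffeomorphism, so are the factors.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $M=\|h\|>0$. Consider the maps $(1-\theta)\id+\theta h$ on $J$, for $\theta\in[0,1]$. The logarithm of the derivative at $x$ is $\log(1+\theta(a-1))$, where $a=Dh(x)\in[e^{-M},e^M]$. Its derivative with respect to $\theta$ is increasing in $a$ and vanishes for $a=1$. So its variation between two values of $\theta$ is at most the variation of
$$\theta\mapsto\log\frac{1+\theta(e^M-1)}{1+\theta(e^{-M}-1)},$$
which increases from $0$ to $2M$. Reparametrizing by this function, divided by $2M$, gives the first item.

For the second item, take the factors $k_{i/m}k_{(i-1)/m}^{-1}$. If $\K=\Q$, first replace $k_{i/m}$, for $0<i<m$, by a $\Q$-map $\psi_ik_{i/m}$, with $\psi_i$ given by Lemma \ref{lem:dense}.
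\end{proof}

\section{Sequences with a bounded number of discontinuities} \label{s:bounded}

We treat two cases at the same time.
\begin{itemize}
\item In the \emph{Lipschitz case}, $\cG=\{g\in G : \|g\|<\infty\}$, $\cH$ is the subgroup of orientation-preserving circle homeomorphisms of $\cG$, and $\varepsilon_n=1$.
\item In the \emph{$C^1$ case}, $\K=\R$, $\cG=\GIET^1$, $\cH=\Diff^1_+(\Sone)$, and $(\varepsilon_n)$ is any sequence in $(0,1]$ which tends to $0$.
\end{itemize}
Fix also a sequence $r_n\geq1$. We say that a sequence $(g_n)_{n\geq1}$ is \emph{short} in $\cG$ (respectively in $\cH$) if there is a finite subset $S$ of this group with
$$\ell_S(g_n)=O(\lambda_n+r_n/\varepsilon_n).$$
Sequences with finitely many values are short, and so are termwise inverses and finite termwise products of short sequences.

\begin{proposition} \label{prop:short}
Let $(g_n)$ be a sequence of $\cG$ with $\|g_n\|=O(r_n)$. Suppose that $p(g_n)$ is bounded in the Lipschitz case, and that $p_1(g_n)$ is bounded in the $C^1$ case. Then $(g_n)$ is short in $\cG$. If all the $g_n$ belong to $\cH$, it is short in $\cH$.
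\end{proposition}

\subsection{A central lemma}

A \emph{tree} over an arc $J$ consists of an arc $B$ and of two elements $u_0,u_1\in\cH$ which are affine on $B$ and such that $J$, $u_0(B)$ and $u_1(B)$ are pairwise disjoint subsets of $B$. If $J'$ is an arc which contains $J$ in its interior, there is clearly such a tree with $B\subset J'$ and with $u_0,u_1$ supported in $J'$.

For a binary word $w=i_1\cdots i_k$, set $u_w=u_{i_1}\cdots u_{i_k}$, with $u_\emptyset=\id$. These maps are affine on $B$, and the \emph{cells} $u_w(J)$ are pairwise disjoint. Given a family $(h_w)$ of elements of $\cH$ supported in $J$, let $\Pi_u((h_w)_w)$ be the homeomorphism equal to $u_wh_wu_w^{-1}$ on each cell $u_w(J)$ and to the identity elsewhere. Affine conjugation does not change norms, so
$$\|\Pi_u((h_w)_w)\|=\sup_w\|h_w\|.$$
In the Lipschitz case, this homeomorphism belongs to $\cH$ as soon as the supremum is finite. In the $C^1$ case, it belongs to $\cH$ as soon as $\|h_w\|\to0$ when $|w|\to\infty$, since the finite partial products then converge in the $C^1$ topology.

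\begin{lemma} \label{lem:central}
Let $(a_n)$ be a sequence of elements of $\cH$ supported in an arc $J$, with $\|a_n\|=O(r_n)$. There is a sequence $(c_n)$, short in $\cH$, such that $c_n=a_n$ on $J$.
\end{lemma}

\begin{proof}
Let $m_n=\lceil r_n/\varepsilon_n\rceil$. By Lemma \ref{lem:path}, we can write $a_n=a_{n,m_n}\cdots a_{n,1}$, where the factors are elements of $\cH$ supported in $J$ with norm $O(\varepsilon_n)$. Take a tree $(u_0,u_1)$ over $J$ and let $w_n$ be the binary expansion of $n$. The words $0^{i-1}1w_n$, for $n\geq1$ and $1\leq i\leq m_n$, are pairwise distinct. Put
$$h_{0^{i-1}1w_n}=a_{n,i},$$
and $h_w=\id$ for the other words. Each $n$ uses finitely many words, so $\|h_w\|\to0$ in the $C^1$ case. In both cases, $s=\Pi_u((h_w)_w)$ belongs to $\cH$.

For $x\in J$ and $1\leq i\leq m_n$, we have
$$u_0s\big(u_{0^{i-1}1w_n}(x)\big)=u_{0^{i}1w_n}(a_{n,i}(x)).$$
Therefore the element
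$$c_n=u_{0^{m_n}1w_n}^{-1}\,(u_0s)^{m_n}\,u_{1w_n}$$
agrees with $a_n$ on $J$. It is a word of length at most $3m_n+2|w_n|+2$ in $u_0$, $u_1$ and $s$.
\end{proof}

\subsection{Decomposition of a homeomorphism}

We have no control on $c_n$ outside $J$. This is harmless when $c_n$ is only used to conjugate maps supported in $J$, and the next proof reduces to that situation.

\begin{lemma} \label{lem:arc}
A sequence of elements of $\cH$ supported in a common arc $J$, with norms $O(r_n)$, is short in $\cH$.
\end{lemma}

\begin{proof}
Take a tree $(y_0,y_1)$ over $J$, and an arc $J'$ which contains all its cells and the supports of $y_0$ and $y_1$. Let $h\in\cH$ be supported in $J$. We choose a family $(h_w)$ of elements of $\cH$ supported in $J$ such that
$$h_\emptyset=h,\qquad h_w=h_{0w}h_{1w},\qquad \|h_w\|\leq\|h\|.$$
In the Lipschitz case, take $h_w=h$ if $w$ does not contain the letter $1$, and $h_w=\id$ otherwise. In the $C^1$ case, attach dyadic intervals to the words: $[0,1]$ is attached to $\emptyset$, and the upper and lower halves of the interval of $w$ are attached to $0w$ and $1w$ respectively. If $[t,t']$ is the interval of $w$, set $h_w=k_{t'}k_t^{-1}$, with the path of Lemma \ref{lem:path}. Then $\|h_w\|\leq2^{1-|w|}\|h\|$, which tends to $0$.

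In both cases, the maps $A_j=\Pi_y((h_{jw})_w)$, for $j=0,1$, belong to $\cH$, are supported in $J'$, and have norm at most $\|h\|$. Looking at each cell, we find
$$A_0A_1=\Pi_y((h_w)_w)=h\,(y_0A_0y_0^{-1})\,(y_1A_1y_1^{-1}).$$
With the convention $[a,b]=aba^{-1}b^{-1}$, this gives
$$h=A_0\,[A_1,y_1]\,A_0^{-1}\,[A_0,y_0].$$
If $c_j$ agrees with $A_j$ on $J'$, then $c_jzc_j^{-1}=A_jzA_j^{-1}$ for every $z$ supported in $J'$. Hence
$$h=c_0\,[c_1,y_1]\,c_0^{-1}\,[c_0,y_0].$$
When $h$ runs through the given sequence, Lemma \ref{lem:central}, applied in the arc $J'$, allows us to choose short sequences for $c_0$ and $c_1$.
\end{proof}

\begin{lemma} \label{lem:circle}
A sequence of elements of $\cH$ with norms $O(r_n)$ is short in $\cH$.
\end{lemma}

\begin{proof}
Let $\rho$ be the rotation by $1/8$, let $V=[0,1/8]$ and let $h\in\cH$. One of the eight arcs $h\rho^j(V)$ has length at most $1/8$. So there are $i,j$ such that $h'=\rho^ih\rho^j$ sends $V$ into $[0,1/4]$.

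There is $h_1\in\cH$, supported in $[-1/8,3/8]$, which agrees with $h'$ on $V$ and satisfies $\|h_1\|\leq\|h\|+1$. Indeed, the affine extensions to $[-1/8,0]$ and $[1/8,3/8]$ have slopes in $[1/2,2]$. In the $C^1$ case, we make the derivative continuous by interpolating on tiny intervals and slightly adjusting these slopes.

The map $h_2=h_1^{-1}h'$ is the identity on $V$ and has norm at most $2\|h\|+1$. Since $h=\rho^{-i}h_1h_2\rho^{-j}$, Lemma \ref{lem:arc} concludes the proof.
\end{proof}

\begin{lemma} \label{lem:jumps}
In the $C^1$ case, a sequence of orientation-preserving circle homeomorphisms of $\cG$, with norms $O(r_n)$ and with $p_1$ bounded, is short in $\cG$.
\end{lemma}

\begin{proof}
For such a homeomorphism $h$, let $j_h(x)=\log Dh(x^+)-\log Dh(x^-)$ be its jump at $x$. We have $j_{hk}=j_h\circ k+j_k$ and $|j_h|\leq2\|h\|$, and $h\in\cH$ if and only if $j_h=0$.

For $i\in\Z/3\Z$, let $x_i=i/3$ and let $\sigma_i$ be the flip of $[x_i,x_{i+1}]$. Given $\tau\in\R$, choose $a_{i,\tau}\in\cH$ which fixes the three points, has norm at most $|\tau|+1$, and has derivative $1$ at $x_i$ and $e^\tau$ at $x_{i+1}$. Then $b_{i,\tau}=\sigma_ia_{i,\tau}\sigma_i$ is a homeomorphism which fixes the three points. It has jump $\tau$ at $x_i$ and at $x_{i+1}$, and no other jump. So $b_{0,\tau}b_{1,-\tau}b_{2,\tau}$ fixes $0$, has jump $2\tau$ there, and has no other jump.

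Multiplying $h$ on the right by a conjugate of such a product by a rotation, we remove one jump of $h$. The new norm is $O(\|h\|+1)$. After a bounded number of steps, we reach an element of $\cH$. Thus $h$ is a product of a bounded number of flips $\sigma_i$ and of elements of $\cH$ with norm $O(\|h\|+1)$. We conclude with Lemma \ref{lem:circle}.
\end{proof}

\subsection{End of the proof of Proposition \ref{prop:short}}

The last assertion is Lemma \ref{lem:circle}. For the first one, let $g\in\cG$ have at most $D$ pieces ($C^1$ pieces in the $C^1$ case). Let $e$ be the piecewise isometry which rearranges these pieces in the same order and with the same orientations as $g$. Then $ge^{-1}$ is an increasing homeomorphism of $[0,1]$, with norm $\|g\|$ and at most $D$ pieces. The map $e$ is a product of at most $2D$ flips: one flip brings a piece to its place, and a second one corrects its orientation if needed. By Lemmas \ref{lem:circle} and \ref{lem:jumps}, it remains to show that any sequence of flips is short.

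The flip of an arc with length in $[1/4,3/4]$ is conjugate to the flip of $[0,1/2]$ by a circle homeomorphism which is affine on both halves of the circle and has norm at most $\log 2$. So sequences of such flips are short, by the same lemmas.

Let $X$ be an arc of length less than $1/4$, followed on the circle by two arcs $Y$ and $Z$ of length $1/4$. Denoting reversal by a bar, we obtain the flip of $X$ from six flips of arcs with lengths in $[1/4,3/4]$:
$$XYZ\to\bar Y\bar XZ\to Y\bar XZ\to\bar ZX\bar Y\to\bar XZ\bar Y\to\bar XY\bar Z\to\bar XYZ.$$
Finally, the flip of an interval of length greater than $3/4$ is the product of the flip of the complementary arc (if there is one), of a rotation, and of $x\mapsto1-x$. \qed

\subsection{Distortion in class $C^1$}

\begin{lemma} \label{lem:exponent}
Let $f\in\GIET^1$ have no hyperbolic periodic point, and suppose that $(p(f^n))_n$ is bounded. Then $\|f^n\|=o(n)$.
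\end{lemma}

\begin{proof}
By subadditivity, we may replace $f$ by a power. So we assume that the homeomorphism $F=\phi f\phi^{-1}$ of Theorem \ref{thm:known} is in normal form. The function $\chi=\log|Df|\circ\phi^{-1}$, extended by $0$ on the finite set where it is undefined, is bounded, has finitely many discontinuities and has one-sided limits everywhere. Outside a finite set, $\log|Df^n|\circ\phi^{-1}$ is the $n$th Birkhoff sum of $\chi$ under $F$. Let $X$ be one of the circles.

Suppose that $F$ has a fixed point in $X$. By hypothesis, both one-sided limits of $\chi$ vanish at every fixed point. So, given $\epsilon>0$, we have $|\chi|\leq\epsilon$ on an open neighbourhood of the fixed point set, apart from finitely many fixed points. The complement of this neighbourhood is covered by finitely many wandering intervals, so orbits visit it a uniformly bounded number of times. Outside a finite set, the Birkhoff sums are therefore bounded by $\epsilon n+O(1)$ in absolute value.

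Suppose that $F$ has no periodic point in $X$. It is then uniquely ergodic on $X$, and the invariant measure has no atom. So the Birkhoff averages of $\chi$ converge uniformly to a constant. This constant is $0$, because the integral of $|Df^n|$ over the invariant set $\phi^{-1}(X)$ is positive and independent of $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C1}]
If $f$ is distorted in either group, then $p_1(f^n)$ and $\|f^n\|$ are $o(n)$. The first estimate implies that $p_1(f^n)$ is bounded, by Theorem \ref{thm:known}. The second one excludes hyperbolic periodic points.

Conversely, suppose that $p_1(f^n)$ is bounded, which is automatic for a circle diffeomorphism, and that $f$ has no hyperbolic periodic point. By Lemma \ref{lem:exponent}, $r_n=1+\|f^n\|$ is $o(n)$. Apply Proposition \ref{prop:short} in the $C^1$ case, with $g_n=f^n$ and $\varepsilon_n=\min(1,\sqrt{r_n/n})$. We get a finite $S\subset\GIET^1$ such that
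$$\ell_S(f^n)=O\big(\lambda_n+r_n+\sqrt{nr_n}\big)=o(n).$$
If $f\in\Diff^1_+(\Sone)$, we can take $S\subset\Diff^1_+(\Sone)$. If $f$ is an orientation-reversing diffeomorphism, we apply this to $f^2$.
\end{proof}

\section{Construction of the conjugacy} \label{s:conjugacy}

We now choose coordinates in which a given length function becomes, up to a factor, the norm $\|\cdot\|$. Proposition \ref{prop:short} will then bound wordlengths from above, and the norm will bound them from below.

\begin{proposition} \label{prop:conjugacy}
Let $\Gamma$ be a countable subgroup of $G$ and let $L$ be an admissible length function on $\Gamma$. There are $\kappa>0$ and an increasing $\K$-map $\phi$ of $[0,1]$ such that
$$\|\phi\gamma\phi^{-1}\|\leq\kappa L(\gamma)+2\qquad\text{for all }\gamma\in\Gamma.$$
If uncountably many points have trivial stabilizer, we can also require that $\|\phi\gamma\phi^{-1}\|\geq\kappa L(\gamma)-2$.
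\end{proposition}

\begin{proof}
Take $\kappa$ so large that $\sum_\gamma e^{-\kappa L(\gamma)}<\infty$. Given a finite measure $\nu$ on $[0,1]$ with full support and no atom, define
$$\mu=\sum_{\eta\in\Gamma}e^{-\kappa L(\eta)}\,\eta_*\nu .$$
This measure is also finite, with full support and no atom. As $|L(\gamma\eta)-L(\eta)|\leq L(\gamma)$, every Borel set $E$ satisfies
$$e^{-\kappa L(\gamma)}\mu(E)\leq\mu(\gamma E)\leq e^{\kappa L(\gamma)}\mu(E).$$
The homeomorphism $\phi_0(x)=\mu([0,x])/\mu([0,1])$ sends $\mu$ to a multiple of the Lebesgue measure. Hence
\begin{equation} \label{eq:upper}
\|\phi_0\gamma\phi_0^{-1}\|\leq\kappa L(\gamma).
\end{equation}

Under the additional hypothesis, we choose $\nu$ so that \eqref{eq:upper} is an equality. The endpoints of the pieces of the elements of $\Gamma$ form a countable set, and $\Gamma$ acts by homeomorphisms on its complement. In this complement, the points with trivial stabilizer form an uncountable Borel set, which contains a Cantor set $C_0$. In $C_0\times C_0$, the orbit relation is a countable union of closed graphs, so it is meager. By Mycielski's theorem \cite[Theorem 19.1]{Kec}, a meager equivalence relation on a Cantor set admits a Cantor subset of pairwise inequivalent points. Split such a subset into uncountably many disjoint Cantor sets. Their saturations under $\Gamma$ are disjoint Borel sets, so one of these Cantor sets, say $C$, satisfies $\mathrm{Leb}(\Gamma C)=0$. The sets $\gamma C$ are pairwise disjoint.

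Let $\nu$ be the sum of the Lebesgue measure and of a probability measure on $C$ with no atom. Then $\nu(\eta^{-1}\gamma C)$ is equal to $1$ if $\eta=\gamma$, and to $0$ otherwise. So
$$\mu(\gamma C)=e^{-\kappa L(\gamma)}=e^{-\kappa L(\gamma)}\mu(C),$$
and \eqref{eq:upper} is an equality.

If $\K=\R$, take $\phi=\phi_0$. If $\K=\Q$, Lemma \ref{lem:dense} gives $\psi$ with $\|\psi\|\leq 1$ such that $\phi=\psi\phi_0$ is a $\Q$-map. This changes the norms of the conjugates by at most $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
We may assume that $\Gamma$ is infinite. Conjugation by $\phi$ preserves $G$ and $p$, so we may also assume that the estimates of Proposition \ref{prop:conjugacy} hold with $\phi=\id$. List the elements $\gamma_1,\gamma_2,\ldots$ of $\Gamma$ by nondecreasing values of $L$. Admissibility gives $\lambda_n=O(L(\gamma_n)+1)$.

Apply Proposition \ref{prop:short} in the Lipschitz case, with $r_n=L(\gamma_n)+1$. We get a finite $S\subset\cG$ such that $\ell_S=O(L+1)$ on $\Gamma$. The elements of $S$ have finite norm, so under the additional hypothesis
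$$\kappa L(\gamma)-2\leq\|\gamma\|\leq\ell_S(\gamma)\max_{s\in S}\|s\|. \qedhere$$
\end{proof}

\begin{remark}
If $\Gamma\subset\Homeo_+(\Sone)$, the proof gives $S\subset\Homeo_+(\Sone)$. So all distortion functions of a circle homeomorphism are already realized inside the group of circle homeomorphisms.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:elements}]
The first item follows from Theorem \ref{thm:known}, as $p-1=O(\ell_S)$. For the second one, take a power of $f$ which is conjugate to a homeomorphism $F$ in normal form. As $F\neq\id$, it has an interval of nonperiodic points. So uncountably many points have trivial stabilizer in $\langle f\rangle$, and Theorem \ref{thm:bounded} applies.
\end{proof}

\begin{corollary} \label{cor:log}
If $(g_n)$ is a sequence of $G$ with $p(g_n)$ bounded, there is a finite $S\subset G$ such that $\ell_S(g_n)=O(\lambda_n)$.
\end{corollary}

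\begin{proof}
Give the letters $g_n^{\pm1}$ the weight $\lceil\log_2(n+1)\rceil$. For $\gamma$ in the group that they generate, let $L(\gamma)$ be the least total weight of a word which represents $\gamma$. There are $2^j$ letters of weight $j$, hence at most $4^r$ words of weight $r$, so $L$ is admissible. By Proposition \ref{prop:conjugacy}, we may assume that $\|g_n\|=O(\lambda_n)$. Now apply Proposition \ref{prop:short} in the Lipschitz case, with $r_n=\lambda_n$.
\end{proof}

\section{Sequences with an arbitrary number of discontinuities} \label{s:unbounded}

\subsection{The upper bound}

For $a\in\{0,1,2\}$ and $j\geq1$, let
$$C_{a,j}=\Big[\frac{a+1-2^{1-j}}{3},\frac{a+1-2^{-j}}{3}\Big].$$
We view these intervals as three stacks of cards, with $C_{a,1}$ on top of stack $a$. For $a\neq b$, let $m_{ab}\in G$ move the top card of stack $a$ to stack $b$. More precisely, $m_{ab}$ sends $C_{a,1}$ to $C_{b,1}$, $C_{a,j+1}$ to $C_{a,j}$ and $C_{b,j}$ to $C_{b,j+1}$ by increasing affine maps, and it fixes the third stack. It has at most four pieces. Let $S_0$ consist of these six maps and of the flip of $C_{0,1}$.

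For a signed permutation $\pi$ of $\{1,\ldots,q\}$, let $v_\pi\in G$ permute the cards $C_{0,1},\ldots,C_{0,q}$ affinely according to $\pi$, and be the identity elsewhere. We will use the following observation.
\begin{itemize}
\item[$(*)$] Suppose that $g$ is given by $\K$-maps on $q+1$ consecutive intervals which cover $[0,1]$. Suppose that it rearranges the first $q$ of them according to $\pi$, and that the last one stays last and keeps its orientation. Then $g=hv_\pi h'$, where $h$ and $h'$ are increasing $\K$-maps of $[0,1]$.
\end{itemize}
Indeed, let $h'$ send these intervals increasingly onto $C_{0,1},\ldots,C_{0,q}$ and the rest of $[0,1]$. Then $h=gh'^{-1}v_\pi^{-1}$ is increasing.

We call an element \emph{elementary} if it has at most two pieces. The first item below is of the same kind as Birget's bound for Thompson's group $V$ \cite{Bir}.

\begin{lemma} \label{lem:sorting}
Let $p\geq2$ and let $g\in G$ with $p(g)\leq p$. The following hold with absolute constants.
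\begin{enumerate}
\item The element $g$ is a product of three elementary elements and of $O(p\log p)$ elements of $S_0$, in some order.
\item Let $2\leq k\leq p$ be an integer and let $t=\lceil\log p/\log k\rceil$. Then $g$ is a product of $O(kt)$ elementary elements and of $O(pt)$ elements of $S_0$, in some order.
\end{enumerate}
\end{lemma}

\begin{proof}
There is an elementary element $b$, either a rotation or the flip of an interval $[y,1]$, such that $bg$ fixes the left side of $1$. By $(*)$, we have $g=b^{-1}hv_\pi h'$ for a signed permutation $\pi$ of $p$ cards. Any change of signs costs at most $3p$ letters of $S_0$: move the cards one by one to stack $1$, flipping them first when needed, and bring them back. So we may assume that $\pi$ has no signs.

For $A\subset\{1,\ldots,q\}$, let $e_A$ be the element $v_{\pi'}$, where $\pi'$ brings the cards of $A$ to the top and keeps the relative orders in $A$ and in its complement. It is a word of length $2q$ in $S_0$. Indeed, deal the first $q$ cards of stack $0$ to stack $1$ if they are in $A$ and to stack $2$ otherwise. Then bring back those of stack $2$, and finally those of stack $1$.

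There is a second way to write $e_A$, for $A\neq\emptyset$. Divide $\{1,\ldots,\max A\}$ into the singletons of $A$ and the maximal runs of the complement. There are $q'\leq2\#A$ blocks, and $e_A$ is continuous and increasing on the interval formed by each block. By $(*)$, $e_A=h_1e_{A'}h_2$ with $A'\subset\{1,\ldots,q'\}$. So $e_A$ is a product of two elementary elements and of at most $4\#A$ elements of $S_0$.

We now use radix sorting. Label each card by its final position minus $1$, written with $t$ digits in base $k$. For each digit position, starting with the least significant one, bring to the top the cards whose digit is $k-1$, then those whose digit is $k-2$, and so on down to $0$. Each round sorts the cards by one digit and preserves the order of the cards with equal digits. Hence the $t$ rounds realize $\pi$.

This writes $v_\pi$ as a product of $kt$ elements $e_A$, and the cardinalities of the sets $A$ add up to $pt$. The first way of writing $e_A$, with $k=2$, gives the first item. The second way gives the second item.
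\end{proof}

\begin{proof}[Proof of the first item of Theorem \ref{thm:sequences}]
We may assume that $p_n\geq2$. Write $p=p_n$ and $\lambda=\lambda_n$. If $p<4\lambda$, decompose $g_n$ with the first item of Lemma \ref{lem:sorting}. Otherwise use the second item, with $k=\lceil\sqrt{p/\lambda}\,\rceil$.

List the elementary factors of all these decompositions in a single sequence, in which the $j$th factor of $g_n$ has index at most $(n+j)^2$. Corollary \ref{cor:log} gives a finite set $S\supset S_0$ for which this factor has length $O(\lambda_n+\log j)$.

If $p<4\lambda$, we get $\ell_S(g_n)=O(\lambda+p\log p)=O(\Phi(p,\lambda))$.

If $p\geq4\lambda$, then $\log j=O(\log p)$ for all the factors, and
$$k(\lambda+\log p)\leq2\sqrt{p\lambda}+2\sqrt p\log p\leq3p.$$
So $\ell_S(g_n)=O(kt(\lambda+\log p)+pt)=O(pt)$. Finally, $t\leq2\log p/\log k$ and $\log k\geq\frac14\log(2+p/\lambda)$, so $pt\leq8\Psi(p,\lambda)$.
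\end{proof}

\subsection{The lower bound}

The idea is that the short words in $S$ carry little information, and that a long word is a product of short ones which can only be interleaved in a limited number of ways.

\begin{proof}[Proof of the second item of Theorem \ref{thm:sequences}]
Choose independent uniformly distributed permutations $\pi_n$ of $\{1,\ldots,p_n\}$. Cut $[0,1]$ into $p_n$ equal intervals, and let $g_n\in G$ send them increasingly onto one another according to $\pi_n$. There are infinitely many such maps for each $n$, so we can take the $g_n$ pairwise distinct. We show that the conclusion holds almost surely. Write $\Psi_n=\Psi(p_n,\lambda_n)$.

Fix $k\geq2$. Consider the symmetric sets $S=\{s_1,\ldots,s_k\}$, with repetitions allowed, which contain the identity and satisfy $p(s_i)\leq k$. Every finite subset of $G$ lies in such a set for some $k$. Let $N$ be a large power of $2$, and set
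$$m=\Big\lfloor\frac{\log N}{4\log k}\Big\rfloor,\qquad q=km.$$
For $N\leq n<2N$, the ratio $m/\lambda_n$ lies between two positive constants which only depend on $k$.

There are $k^m\leq N^{1/4}$ words of length $m$ in the $s_i$. Each of them represents an element with at most $q$ pieces. Subdividing if needed, we attach to it a signed permutation of exactly $q$ pieces. We call the list of these signed permutations the \emph{table} of $S$. For large $N$, the number of possible tables is at most $(2^qq!)^{N^{1/4}}\leq2^N$.

Fix a table and an index $N\leq n<2N$, and write $p=p_n$. Suppose that $\ell_S(g_n)\leq Mm$ for some $S$ with this table. Then $g_n$ is a product of $M$ words of length $m$. Mark one point in each of the $p$ equal intervals, in such a way that its successive images avoid the endpoints of the pieces. The way in which one of the $M$ words reorders the marked points is determined by the table, by this word, and by the number of marked points in each of its $q$ pieces. The number of possibilities is at most
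$$k^m\binom{p+q}{q}\leq k^m\big(e(1+p/q)\big)^q\leq\exp\big(C_k\,m\log(2+p/\lambda_n)\big),$$
where $C_k$ only depends on $k$.

Let $c=\min(1/6,1/(4C_k))$ and $M=M_n=\lfloor c\Psi_n/m\rfloor$. When $M_n\geq1$, the above shows that $\ell_S(g_n)\leq M_nm$ forces $\pi_n$ to lie in a set $P_n$ which only depends on the table and has at most $p^{p/4}$ elements. In that case we also have $p\log p\geq\Psi_n\log2\geq4m$. As $p!\geq p^{p/2}$, the probability that $\pi_n\in P_n$ is at most $p^{-p/4}\leq e^{-m}$. When $M_n=0$, we set $P_n=\emptyset$.

By independence, the probability that $\pi_n\in P_n$ for at least $3N/m$ indices $n\in[N,2N)$ is at most $2^Ne^{-3N}$. Summing over the tables gives at most $4^Ne^{-3N}$, which is summable in $N$. By the Borel--Cantelli lemma, almost surely, for every $k$ and every large enough $N$, this event occurs for no table.

Fix such a sequence $(\pi_n)$ and a set $S$. For large $N$, all but $3N/m$ of the indices $n\in[N,2N)$ with $M_n\geq1$ satisfy
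$$\ell_S(g_n)>M_nm\geq c\Psi_n/2.$$
Moreover, as the $g_n$ are distinct, all but $N^{1/4}$ indices satisfy $\ell_S(g_n)>m$, and $m>c\Psi_n$ when $M_n=0$. Hence $\ell_S(g_n)\geq\max(m,c\Psi_n/2)$ for all but $o(N)$ indices in $[N,2N)$. This is the required bound.
\end{proof}

\begin{remark} \label{rem:counterexample}
Take $p_n=\lceil\log_2(n+1)\rceil$ and the sequence $(g_n)$ just constructed. Let $L$ be the weighted length on the group generated by the $g_n$, as in the proof of Corollary \ref{cor:log}. It is admissible, it satisfies $p\leq L+1$, and $L(g_n)\leq p_n$. However, $\Phi(p_n,\lambda_n)$ has order $p_n\log p_n$. So no finite $S\subset G$ satisfies $\ell_S=O(L+1)$ on this group. Thus growth and discontinuities, which are the only obstructions for cyclic subgroups, are not the only ones in general.
\end{remark}

\subsection{Finitely generated subgroups}

\begin{proof}[Proof of Theorem \ref{thm:subgroups}]
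The first item holds because $p-1=O(\ell_S)$. For the second one, choose for each $r\geq1$ an element $\gamma_r\in\Gamma$ with $p(\gamma_r)\leq r$ and $|\gamma_r|\geq F(r)$. As $\Phi(r,\lambda_r)=O(r)$, Theorem \ref{thm:sequences} gives a finite set $S$ and a constant $C$ such that $\ell_S(\gamma_r)\leq Cr$. Adding generators of $\Gamma$ to $S$, we obtain $\delta_S(Cr)\geq F(r)$.

Finally, $|\gamma|=O(p(\gamma))$ is equivalent to $\Delta(r)=O(r)$. If this holds, every $\delta_S$ is at most linear by the first item. If it fails, the second item with $F(r)=\min(\Delta(r),r^2)$ gives a set $S$ for which $\delta_S$ is not $O(r)$.
\end{proof}

\end{document}
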